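\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\pd}{\partial}
\newcommand{\hyp}[5]{{}_{#1}F_{#2}\biggl(\genfrac..{0pt}{}{#3}{#4}\,;\,#5\biggr)}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short route to the Racah--Wilson algebra]{A short route from the hypergeometric operator to the Racah--Wilson algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Genest, Ismail, Vinet and Zhedanov that the hypergeometric operator and its tridiagonalization realize the Racah--Wilson algebra. One defining relation is inherited by linearity from the Jacobi algebra. The other relation and the value of the Casimir operator are then forced by an evaluation at the origin. The generic Wilson polynomials are obtained directly in hypergeometric form. The degenerate Hahn case requires no separate argument.
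\end{abstract}
\maketitle

\section{Introduction}
The purpose of this note is to simplify the proof that tridiagonalization turns the Jacobi algebra into the Racah--Wilson algebra. Let $L$ be the hypergeometric operator, let $X$ be multiplication by $x$, and put
\begin{equation}\label{M}
M=\tau_1XL+\tau_2LX+\tau_3X+\tau_0 .
\end{equation}
Building on work of Ismail and Koelink \cite{IK}, Genest, Ismail, Vinet and Zhedanov \cite{GIVZ} showed that $L$ and $M$ satisfy the Racah--Wilson relations and determined the structure constants and the value of the Casimir operator. They also identified the orthogonal polynomials attached to $M$ with the Wilson polynomials, or with the Hahn polynomials when $\tau_1+\tau_2=0$. These statements are proved below, with all their constants.

In \cite{GIVZ} the relations are verified by direct calculation, which for the Casimir operator means expanding differential operators of order six. The polynomials are recognized by comparing rational recurrence coefficients. The relations can also be explained through the coupling of three $\mathfrak{su}(1,1)$ representations \cite{GVZ1,LP}, where they are again checked by calculation. The theorem has since been extended to Heun operators \cite{GrVZ} and to rank two \cite{CPV}, and a related embedding has been established in the Askey--Wilson algebra by reordering monomials in the generators \cite{BTVZ}.

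The proof given here rests on two observations. First, the relation that is linear in $M$ is stable under multiplication by $L$ on either side, so it only has to be checked for $X$. Second, once this relation holds, the error in the other one commutes with $L$, and an operator that commutes with $L$ is determined by what it does at $x=0$. Only two Taylor coefficients then have to be followed. The operator $M$ is never written out as a differential operator, and the values of the recurrence coefficients are never used.

The tools have precedents. The Jacobi identity is the usual way of matching the coefficients in the two relations of a quadratic algebra \cite{Das,GVZ2}. The closest earlier argument is that of Terwilliger and Vidunas \cite{TV}, who obtain the Askey--Wilson relations for a finite-dimensional Leonard pair by identifying an element of the commutant from a few matrix entries. They assume that each operator is tridiagonal in an eigenbasis of the other, whereas no eigenbasis of $M$ is needed here. The congruences \eqref{cong} below mirror the conditions that define the Verma-type modules of \cite{HB}. Reading polynomials off a two-diagonal action is the method of split, or Newtonian, bases \cite{Ter,VZ}, and formula \eqref{Wilson} is an algebraic counterpart of Koornwinder's transform from Jacobi to Wilson polynomials \cite{Koo}. What is offered here is the combination of these tools into a proof that can be checked by hand.

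The note is organized as follows. Section 2 records the elementary properties of $L$ and $M$. The Wilson and Racah polynomials are obtained in Section 3. The Racah--Wilson relations and the Casimir value are proved in Section 4, which is independent of Section 3. The Hahn case is read off in Section 5.

\section{The hypergeometric operator and its tridiagonalization}
In this section, the notation is fixed and the one commutator that has to be expanded is computed. All operators act on $\mathbb{C}[x]$, and we write $[A,B]=AB-BA$ and $\{A,B\}=AB+BA$.

\subsection{The operator $L$ and the Jacobi relation}
Let $\alpha,\beta>-1$ and set
\begin{equation*}
p=\alpha+1,\qquad s=\alpha+\beta,\qquad g=\alpha+\beta+2 .
\end{equation*}
The hypergeometric operator is
\begin{equation*}
L=\sigma\,\pd_x^2+\rho\,\pd_x,\qquad \sigma=x(1-x),\qquad \rho=p-gx .
\end{equation*}
On monomials it acts by
\begin{equation}\label{Lmon}
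L\,x^n=\lambda_nx^n+\omega_nx^{n-1},\qquad \lambda_n=-n(n+g-1),\qquad \omega_n=n(n+\alpha).
\end{equation}
Neither $\lambda_n$ nor $\omega_n$ vanishes for $n\geq1$. This has two consequences:
\begin{itemize}
\item The kernel of $L$ consists of the constants.
\item If $f$ vanishes at $x=0$ to order exactly $n\geq 0$, then $(L^nf)(0)\neq0$.
\end{itemize}

Put $K=[L,X]=2\sigma\pd_x+\rho$. Since $\rho''=0$, the Leibniz rule gives
\begin{align*}
[K,L]&=-2\sigma\sigma'\pd_x^2-2(\sigma'\rho+\sigma\sigma'')\pd_x-\rho'\rho\\
&=-2\sigma'L-\sigma''(K-\rho)-\rho'\rho=(4X-2)L+2K+s\rho .
\end{align*}
As $2XL+K=\{L,X\}$, this is the relation
\begin{equation}\label{Jac}
[[L,X],L]=2\{L,X\}-sg\,X-2L+ps
\end{equation}
of the quadratic Jacobi algebra \cite{GLZ}.

\subsection{The operator $M$}
Let $M$ be given by \eqref{M} with arbitrary complex parameters, and put $\tau=\tau_1+\tau_2$. No normalization is imposed, and $\tau=0$ is allowed. It follows from \eqref{Lmon} that
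\begin{equation}\label{Mmon}
M\,x^n=\kappa_nx^{n+1}+\mu_nx^n,
\end{equation}
where
\begin{equation}\label{km}
\begin{aligned}
\kappa_n&=\tau_1\lambda_n+\tau_2\lambda_{n+1}+\tau_3=\tau\lambda_n-\tau_2(2n+g)+\tau_3,\\
\mu_n&=\tau_1\omega_n+\tau_2\omega_{n+1}+\tau_0=\tau\omega_n+\tau_2(2n+p)+\tau_0 .
\end{aligned}
\end{equation}
Call $\tau_3$ \emph{generic} if no $\kappa_n$ vanishes. In that case $M^k1$ has degree $k$, so that the polynomials $1,M1,M^21,\ldots$ form a basis of $\mathbb{C}[x]$. Only countably many values are excluded. Hence an identity that is polynomial in $\tau_3$ holds for every $\tau_3$ once it holds for the generic ones.

\section{The Wilson and Racah polynomials}
In this section, the polynomials attached to $M$ are computed by substitution in the series for the Jacobi polynomials.

\subsection{An explicit formula}
The monic Jacobi polynomials \cite[Section 9.8]{KLS}, transferred to the interval $[0,1]$, are
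\begin{equation}\label{P}
\widehat P_n(x)=\frac{(-1)^n(p)_n}{(n+g-1)_n}\sum_{k=0}^n\frac{(-n)_k(n+g-1)_k}{k!\,(p)_k}\,x^k ,
\end{equation}
where $(z)_k=z(z+1)\cdots(z+k-1)$. They satisfy $L\widehat P_n=\lambda_n\widehat P_n$ and a recurrence $x\widehat P_n=\widehat P_{n+1}+b_n\widehat P_n+u_n\widehat P_{n-1}$, with $\widehat P_{-1}=0$. Therefore
\begin{equation}\label{tri}
M\widehat P_n=\kappa_n\widehat P_{n+1}+B_n\widehat P_n+u_n\kappa_n'\widehat P_{n-1},
\end{equation}
where $B_n=(\tau\lambda_n+\tau_3)b_n+\tau_0$ and $\kappa'_n=\tau_1\lambda_n+\tau_2\lambda_{n-1}+\tau_3$. The polynomials $Q_n$ of \cite{GIVZ} are defined by $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}\label{Q}
\Lambda\,Q_n(\Lambda)=Q_{n+1}(\Lambda)+B_nQ_n(\Lambda)+u_n\kappa_{n-1}\kappa'_n\,Q_{n-1}(\Lambda).
\end{equation}
They govern the expansion of the eigenfunctions of $M$ in Jacobi polynomials. Indeed, if a formal series $\psi=\sum_nG_n\widehat P_n$ satisfies $M\psi=\Lambda\psi$, then \eqref{tri} shows that $G_n\prod_{j=1}^nu_j\kappa'_j$ obeys \eqref{Q}, and hence equals $G_0Q_n(\Lambda)$.

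Induction based on \eqref{tri}, \eqref{Q} and \eqref{Mmon} gives
\begin{equation*}
Q_n(M)\,1=\kappa_0\cdots\kappa_{n-1}\,\widehat P_n,\qquad
(M-\mu_0)\cdots(M-\mu_{k-1})\,1=\kappa_0\cdots\kappa_{k-1}\,x^k .
\end{equation*}
In view of \eqref{P}, the two sides of
\begin{equation}\label{Newton}
Q_n(\Lambda)=\frac{(-1)^n(p)_n}{(n+g-1)_n}\sum_{k=0}^n\frac{(-n)_k(n+g-1)_k}{k!\,(p)_k}\prod_{j=k}^{n-1}\kappa_j\prod_{j=0}^{k-1}(\Lambda-\mu_j)
\end{equation}
thus have the same image under the map $f\mapsto f(M)1$. This map is injective for generic $\tau_3$. Both sides are polynomial in $\tau_3$, so \eqref{Newton} holds for all values of the parameters.

\subsection{The Wilson polynomials}
Suppose that $\tau\neq0$, and scale $M$ so that $\tau=1$. Choose complex numbers $a,b,c,d$ such that
\begin{equation*}
a+b=\alpha+1,\quad c+d=\beta+1,\quad 2\tau_2=1+a-b,\quad \tau_3=g\tau_2-(a+c)(a+d).
\end{equation*}
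This is always possible, and every quadruple with $a+b>0$ and $c+d>0$ occurs. Formulas \eqref{km} become
\begin{equation*}
\kappa_j=-(j+a+c)(j+a+d),\qquad \mu_j=(j+a)^2+\gamma,
\end{equation*}
with $\gamma=\tau_0+\frac12(a+b-a^2-b^2)$. For $\Lambda=\gamma-y^2$ one has $\Lambda-\mu_j=-(j+a+iy)(j+a-iy)$, and \eqref{Newton} reads
\begin{multline}\label{Wilson}
Q_n(\gamma-y^2)=\frac{(a+b)_n(a+c)_n(a+d)_n}{(n+g-1)_n}\\
\times\hyp{4}{3}{-n,\ n+a+b+c+d-1,\ a+iy,\ a-iy}{a+b,\ a+c,\ a+d}{1},
\end{multline}
where the lower parameters are cancelled against the prefactor if need be. By the definition \cite[(9.1.1)]{KLS}, the right-hand side is the four-parameter Wilson polynomial $W_n(y^2;a,b,c,d)$ divided by $(n+g-1)_n$.

\begin{remark}
The parameters $(a_1,a_2,a_3,a_4)$ of \cite{GIVZ} are $(b,a,c,d)$; the Wilson polynomials are symmetric in them. Since $Q_n$ is monic in $\Lambda$, it is $(-1)^n$ times the Wilson polynomial that is monic in $y^2$. This sign is omitted in \cite{GIVZ}.
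\end{remark}

\subsection{Truncation}
By \eqref{Mmon}, $M$ preserves the polynomials of degree at most $N$ exactly when $\kappa_N=0$. After exchanging $c$ and $d$ if necessary, this means that $a+c=-N$. The eigenvalues of $M$ on that space are $\mu_0,\ldots,\mu_N$. For $n,m\leq N$ and $\Lambda=\mu_m$, that is $iy=a+m$, the series in \eqref{Wilson} is
\begin{equation*}
\hyp{4}{3}{-n,\ n+\alpha+\beta+1,\ -m,\ m+2a}{\alpha+1,\ a+d,\ -N}{1},
\end{equation*}
which is a Racah polynomial \cite[(9.2.1)]{KLS}.

\section{The Racah--Wilson algebra}
In this section, the main result is stated and then proved in three steps.

\subsection{Statement of the result}
Let $Z=[L,M]$. For all $\tau_0,\tau_1,\tau_2,\tau_3$, the operators $L$, $M$, $Z$ satisfy the defining relations of the Racah--Wilson algebra,
\begin{align}
[Z,L]&=\alpha_2\{L,M\}+\alpha_1L^2+\gamma_2M+\delta L+\epsilon_2,\label{R1}\\
[M,Z]&=\alpha_1\{L,M\}+\alpha_2M^2+\gamma_1L+\delta M+\epsilon_1,\label{R2}
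\end{align}
with the structure constants
\begin{equation}\label{C1}
\begin{gathered}
\alpha_1=-2\tau,\qquad \alpha_2=2,\qquad \gamma_2=-sg,\\
\delta=\tau ps-2\tau_3-4\tau_0,\qquad \epsilon_2=s(p\tau_3+g\tau_0),
\end{gathered}
\end{equation}
and
\begin{equation}\label{C2}
\begin{aligned}
\gamma_1&=\tau^2(1-\alpha^2)+4\tau_1\tau_2+4\tau\tau_0,\\
\epsilon_1&=\tau(1-\alpha^2)\tau_3-2p(\beta+1)\tau_1\tau_2+\tau_0(2\tau_0+2\tau_3-\tau ps).
\end{aligned}
\end{equation}
Moreover, the Casimir operator
\begin{multline}\label{Cas}
R=Z^2+\alpha_1\{L^2,M\}+\alpha_2\{M^2,L\}+(\alpha_1^2+\gamma_1)L^2+(\alpha_2^2+\gamma_2)M^2\\
+(\delta+\alpha_1\alpha_2)\{L,M\}+(\delta\alpha_1+2\epsilon_1)L+(\delta\alpha_2+2\epsilon_2)M
\end{multline}
acts as the scalar
\begin{multline}\label{value}
r=(\alpha^2-1)\tau_3^2+(sg-4)\tau_0^2+(2ps-4)\tau_0\tau_3\\
+2ps\bigl(\tau(\tau_0+\tau_3)-(\beta+1)\tau_1\tau_2\bigr).
\end{multline}
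For $\tau=1$ these are the formulas of \cite[Section 5.2]{GIVZ}.

\subsection{The first relation}
For an operator $Y$, define
\begin{equation*}
\Phi(Y)=[[L,Y],L]-2\{L,Y\}+sg\,Y .
\end{equation*}
The map $\Phi$ is linear and satisfies $\Phi(LY)=L\Phi(Y)$ and $\Phi(YL)=\Phi(Y)L$. One has $\Phi(1)=sg-4L$, and \eqref{Jac} says that $\Phi(X)=ps-2L$. Hence
\begin{equation*}
\Phi(M)=(\tau L+\tau_3)(ps-2L)+\tau_0(sg-4L).
\end{equation*}
This is \eqref{R1} with the constants \eqref{C1}.

\subsection{The second relation}
The Jacobi identity and \eqref{R1} give
\begin{equation}\label{JI}
[L,[M,Z]]=[[Z,L],M]=\alpha_1\{L,Z\}+\alpha_2\{M,Z\}+\delta Z .
\end{equation}
The right-hand side equals $[L,\,\alpha_1\{L,M\}+\alpha_2M^2+\delta M]$. Consequently the operator
\begin{equation*}
T=[M,Z]-\alpha_1\{L,M\}-\alpha_2M^2-\delta M
\end{equation*}
commutes with $L$. It remains to show that $T=\gamma_1L+\epsilon_1$.

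Write $S\equiv S'$ when $(Sf)(0)=(S'f)(0)$ for every polynomial $f$. Such a congruence may be multiplied on the right by any operator. The key point is the following:
\begin{equation}\label{key}
\text{if}\quad [S,L]=0\quad\text{and}\quad S\equiv0,\quad\text{then}\quad S=0 .
\end{equation}
Indeed, $(L^nSf)(0)=(SL^nf)(0)=0$ for all $n$, so that $Sf=0$ by the second property of $L$ noted in Section 2.1.

It is therefore enough to compute $T$ up to congruence. Put
\begin{equation*}
\mu=\mu_0=p\tau_2+\tau_0,\qquad \Delta=\mu_1-\mu_0=\tau p+2\tau_2,\qquad \phi=p\kappa_0=p(\tau_3-g\tau_2).
\end{equation*}
If $f=f_0+f_1x+\cdots$, then $(Lf)(0)=pf_1$ and $Mf=\mu_0f_0+(\mu_1f_1+\kappa_0f_0)x+\cdots$. Thus $M\equiv\mu$ and $LM\equiv\mu_1L+\phi$, or equivalently
\begin{equation}\label{cong}
M\equiv\mu,\qquad Z\equiv\Delta L+\phi .
\end{equation}
Multiplying on the right, one obtains
\begin{equation}\label{cong2}
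LM=Z+ML\equiv Z+\mu L,\qquad ZM\equiv\Delta LM+\phi M\equiv(\Delta+\mu)Z .
\end{equation}
It follows that $[M,Z]\equiv-\Delta Z$ and $\{L,M\}\equiv Z+2\mu L$, whence
\begin{equation*}
T\equiv(2\tau-\Delta)Z+4\tau\mu L-\mu(2\mu+\delta)\equiv\gamma_1L+\epsilon_1
\end{equation*}
with
\begin{equation}\label{C3}
\gamma_1=\Delta(2\tau-\Delta)+4\tau\mu,\qquad \epsilon_1=\phi(2\tau-\Delta)-\mu(2\mu+\delta).
\end{equation}
Applying \eqref{key} to $S=T-\gamma_1L-\epsilon_1$ proves \eqref{R2}. The constants \eqref{C3} take the form \eqref{C2} on inserting
\begin{equation*}
2\tau-\Delta=\tau(1-\alpha)-2\tau_2,\qquad 2\mu+\delta=p(2\tau_2+\tau s)-2\tau_3-2\tau_0 .
\end{equation*}

\subsection{The Casimir operator}
In any algebra with the relations \eqref{R1} and \eqref{R2}, the element \eqref{Cas} commutes with $L$ and $M$ \cite{GLZ}; a check is given in the remark below. Hence $R1$ lies in the kernel of $L$ and is a constant $r$, and $R\,M^k1=r\,M^k1$ for all $k$. This gives $R=r$ for generic $\tau_3$, and so for every $\tau_3$.

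To find $r$, write $\langle S\rangle=(S1)(0)$. This number depends only on the congruence class of $S$, and $\langle SL\rangle=0$. From \eqref{cong} and \eqref{cong2} one reads off
\begin{equation*}
\langle M^k\rangle=\mu^k,\qquad \langle LM\rangle=\langle Z\rangle=\phi,\qquad
\langle LM^2\rangle=\langle ZM+\mu LM\rangle=(\Delta+2\mu)\phi .
\end{equation*}
Since $L^2=-gL$ on polynomials of degree at most one, and $M1$ is such a polynomial, one also has
\begin{equation*}
\langle LZ\rangle=\langle L^2M\rangle=-g\phi,\qquad \langle Z^2\rangle=\langle\Delta LZ+\phi Z\rangle=\phi(\phi-g\Delta).
\end{equation*}
These are all the terms of \eqref{Cas} that do not end in $L$. Adding them and using $g-2=s$ gives
\begin{equation*}
r=\phi\,\bigl[\phi+s(2\tau-\Delta)+4\mu+\delta\bigr]+\mu\,\bigl[(4-sg)\mu+2\delta+2\epsilon_2\bigr].
\end{equation*}
In terms of the original parameters,
\begin{multline*}
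r=p(\tau_3-g\tau_2)\bigl[(p-2)\tau_3+2s\tau_1+p(2-s)\tau_2\bigr]\\
+(\tau_0+p\tau_2)\bigl[(sg-4)(\tau_0-p\tau_2)+2ps\tau+(2ps-4)\tau_3\bigr],
\end{multline*}
which multiplies out to \eqref{value}. The proof is complete.

\begin{remark}
The centrality of $R$ also follows from \eqref{JI}. One has $[L,Z^2]=-\{Z,[Z,L]\}$ and $[L,\{L^2,M\}]=\{Z,L^2\}$, while
\begin{align*}
[L,\{M^2,L\}]&=\{Z,\{L,M\}\}-[[Z,L],M]\\
&=\{Z,\,\{L,M\}-\alpha_1L-\alpha_2M-\delta/2\}.
\end{align*}
Adding the commutators of $L$ with the remaining terms of \eqref{Cas}, one finds
\begin{equation*}
[L,R]=\bigl\{Z,\ \alpha_2\{L,M\}+\alpha_1L^2+\gamma_2M+\delta L+\epsilon_2-[Z,L]\bigr\}=0 .
\end{equation*}
Exchanging $L$ with $M$, $Z$ with $-Z$, and the indices $1$ and $2$ of the structure constants interchanges \eqref{R1} and \eqref{R2} and fixes $R$. Thus $[M,R]=0$ as well.
\end{remark}

\section{The degenerate case and the Hahn algebra}
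In this section, the preceding formulas are specialized to $\tau_1=1$, $\tau_2=-1$. Since $\tau=0$ was allowed throughout, \eqref{R1}--\eqref{C2} give at once
\begin{align*}
[Z,L]&=2\{L,M\}-sg\,M-2(\tau_3+2\tau_0)L+s(p\tau_3+g\tau_0),\\
[M,Z]&=2M^2-4L-2(\tau_3+2\tau_0)M+2\tau_0(\tau_0+\tau_3)+2(\alpha+1)(\beta+1).
\end{align*}
These are the relations of the Hahn algebra found in \cite[Section 6]{GIVZ}. If moreover $\tau_3=-2N-g$ for an integer $N\geq0$, then $\kappa_j=2(j-N)$ and $\mu_j=\tau_0-p-2j$. For $n\leq N$, formula \eqref{Newton} becomes
\begin{equation*}
Q_n(\tau_0-p-2y)=\frac{(-2)^n(p)_n(-N)_n}{(n+g-1)_n}\;\hyp{3}{2}{-n,\ n+\alpha+\beta+1,\ -y}{\alpha+1,\ -N}{1},
\end{equation*}
and the series is the Hahn polynomial with parameters $\alpha,\beta,N$ \cite[(9.5.1)]{KLS}.

\begin{remark}
The choice $\tau_0=\tau_1=\tau_2=0$, $\tau_3=1$ gives $M=X$. One then recovers both relations of the Jacobi algebra, together with its Casimir value $\alpha^2-1$.
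\end{remark}

\section{Conclusion}
The Racah--Wilson relations for $L$ and $M$, with their structure constants and Casimir value, have been deduced from the single relation \eqref{Jac} and the two congruences \eqref{cong}. The Wilson, Racah and Hahn polynomials have all come from the one formula \eqref{Newton}. The formal integral representation and the $\mathfrak{su}(1,1)$ interpretation that are also discussed in \cite{GIVZ} were not needed and have not been revisited.

The argument relies mainly on the two-diagonal action of $L$ and $M$ on monomials. It would be natural to try it on the little $q$-Jacobi operator, which acts in the same way.

\end{document}
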